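# On the Bragg and Leibfried Numbers of a Crystal with Interacting Dislocations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Bragg, Leibfried and modified Leibfried numbers are derived, without empirical input, for a three-dimensional lattice crystal in which dislocations and their elastic interactions are fully retained. Melting is proved to be of first order whenever the coordination number $z$ is sufficiently large, and asymptotically exact formulas are obtained for all three numbers. The Bragg number is fixed by the range and shape of the interatomic force. Gschneidner's parameter is $K=R\ln z'$, and the effective coordination number $z'$ is calculated. For the nearest-neighbor fcc crystal with a sinusoidal force law, any latent heat is shown to satisfy $B<0.0372$.

*Key words:* melting, dislocation, first-order transition, Bragg number, Leibfried number

PACS: 61.72.Bb, 61.72.Lk, 64.70.Dv, 05.50.+q

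Leibfried and Bragg each found a dimensionless ratio that changes little from one metal to another (see [1, 2]):
$$L\equiv RT_m/GV\approx0.042,\qquad B\equiv L_m/GV\approx0.034. \tag{1}$$
Here $T_m$ is the melting temperature, $L_m$ the molar heat of fusion, $G$ the shear modulus, $V$ the molar volume and $R$ the gas constant. The quotient $B/L$ is the entropy of fusion $\Delta S_m$ in units of $R$. Gschneidner [1] reconciled the two ratios by means of the modified number $L'=(K/R)L$, with an empirical, structure-dependent $K$.

Burakovsky, Preston and Silbar [2] explained these observations by their theory of dislocation-mediated melting [3], which gives
$$B=\frac{\kappa}{8\pi}\,b^2\rho\,\ln\frac{\alpha^2}{4b^2\rho},\qquad \frac BL=\frac{b^2\rho}{\lambda}\ln z' . \tag{2}$$
In these relations $b$ is the Burgers vector, $\rho$ the dislocation density at melting and $z'$ an effective coordination number, while $\kappa$, $\alpha$ and $\lambda$ are elastic, core and lattice factors. They concluded that $B=0.0369\pm0.0093$ is an elemental constant and that $K$ is proportional to $\ln z'$. In their theory the dislocations are noninteracting random walks, and the transition is of first order because an energy density of the form $-\rho\ln\rho$ is postulated. The value of $\rho$ is inferred from data, and $z'$ is chosen by hand.

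Other treatments are also approximate. Kleinert's lattice defect models [4] include the interactions, but their transition is known from expansions and simulations. Kleinert and Jiang [5] estimated $T_m$ for fcc and bcc metals by intersecting the low- and high-temperature limits of such models. The universal loop-energy ratio of Zaccone and Samwer [6] again assumes noninteracting loops. The rigorous results known to us for three-dimensional dislocation ensembles establish order at low temperature [7, 8] and do not reach the melting point.

In this note we prove that a crystal with interacting dislocations has a first-order transition when its coordination number is large, and we calculate $B$, $L$, $L'$ and $z'$ from its Hamiltonian. We also bound $B$ at the physical coordination number of the fcc lattice.

Let $\mathcal L$ be the simple cubic, fcc or bcc lattice, scaled so that its shortest vectors are of type $(1,0,0)$, $(1,1,0)$ or $(1,1,1)$, respectively. Scalar products of lattice vectors are then integers. Let $v$ be the volume per atom. The atom $x$ has displacement $u_x$ and is bonded to the $z$ atoms $x+r$ with $0<|r|\le r_0$. The energy is
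$$H=J\sum_{\langle xy\rangle}(1-w_{xy}),\qquad w_{xy}=w(\theta_{xy}),\qquad \theta_{xy}=2\pi\,(y-x)\cdot(u_y-u_x). \tag{3}$$
The force law is given by any finite sum $w(\theta)=\sum_{p\ge1}\omega_p\cos p\theta$ with $\omega_p\ge0$, $\omega_1>0$ and $\sum\omega_p=1$. We put $s=\sum p^2\omega_p$, so that $s=1$ for Frenkel's sinusoidal law.

Slip by a lattice vector leaves the energy of a bond unchanged, so dislocations of every Burgers vector are present. Expanding (3) to second order about slipped configurations gives, for the nearest-neighbor fcc lattice, the dislocation energy of Ariza and Ortiz [9]. The use of a periodic energy follows the cosine models of [4]. Each $u_x$ may be taken modulo the dual lattice $\mathcal L^*$, on a torus of volume $1/v$. All integrals over this torus are normalized to unit total measure.

A simple shear $\gamma$ costs $\pi^2sJ\gamma^2\sum_r r_1^2r_2^2$ per atom. We take for $G$ the orientational (Voigt) average of the zero-temperature modulus, so that $Gv=(2\pi^2sJ/15)\sum_r|r|^4$. Hence
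$$B_0\equiv\frac{Jz}{2Gv}=\frac{15}{4\pi^2s\,\overline{|r|^4}}, \tag{4}$$
where the bar is the mean over the $z$ bond vectors.

Our main result is the following. *For each of the three lattices, each force law and every sufficiently large $z$, the internal energy in the thermodynamic limit is discontinuous at a temperature $T_m$. As $z\to\infty$,*
$$B=B_0\left[1-O\!\left(\frac{\ln\ln z}{\ln z}\right)\right], \tag{5}$$
$$L=\frac{B_0}{\ln z'+o(1)},\qquad z'=6\sqrt\pi\left(\frac s5\right)^{3/2}z\,(\ln z)^{3/2}. \tag{6}$$
*Consequently $\Delta S_m=R\,[\ln z'+O(\ln\ln z)]$, and with $K=R\ln z'$,*
$$L'=B_0\,[1+o(1/\ln z)],\qquad L'/B\to1. \tag{7}$$

To prove this, set $j=J/k_BT$ and $h=jz/2$. For a set of sites $X$, let $E(X)$ be the sum of $w_{xy}$ over the bonds inside $X$, and let $n(X)$ be their number. Let $E(X,X')$ and $n(X,X')$ be the same quantities for the bonds between two disjoint sets, with the convention $E(X,X)=E(X)$. Define
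$$Z(X)=\int e^{jE(X)}\prod_{x\in X}du_x,\qquad f(h)=\lim_{\Lambda}|\Lambda|^{-1}\ln Z(\Lambda), \tag{8}$$
where $\Lambda$ runs through growing boxes. The function $f$ is convex, $f'$ is the mean of $w_{xy}$, and the energy per atom is $(Jz/2)(1-f')$. A jump $\Delta f'$ at $h=h_m$ therefore gives
$$B=B_0\,\Delta f',\qquad L=B_0/h_m. \tag{9}$$

We shall show that $f'$ cannot take intermediate values, and then locate its jump. Such forbidden-gap arguments go back to Kotecký and Shlosman [10], and have been applied to continuous spins by means of reflection positivity [11, 12]. Block contours for long-range interactions were used in [13, 14]. We use block contours too, but replace reflection positivity by Ginibre's inequalities [15]. These apply when the Boltzmann exponent is a nonnegative combination of cosines of integer linear forms in the angles. They state that the mean of any such cosine is nonnegative and is nondecreasing in every coefficient. In particular $0\le f'\le1$, so that $B\le B_0$ for every $z$.

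The first of five steps is a bound valid for regions of any shape. Besides $Z(X)$, consider the partition function with the atoms outside $X$ clamped at $u=0$,
$$Z_0(X)=e^{-jn(X,X^c)/2}\int e^{j[E(X)+E(X,X^c)]}=e^{h|X|}\int e^{-H/k_BT}.$$
We claim that for every finite $X$
$$Z(X)\le e^{f|X|},\qquad Z_0(X)\le e^{f|X|}. \tag{10}$$

The ratio $Z(X\cup x)/Z(X)$ is the mean of $\int e^{jE(x,X)}du_x$ in the system $X$. This integral is a combination of cosines whose coefficients are nonnegative and grow with $X$, so the ratio is nondecreasing in $X$. The ratio $Z_0(X\cup x)/Z_0(X)$ is $e^h$ divided by the probability density of $u_x$ at $0$ in the clamped system $X\cup x$. That density is $\sum_{k\in\mathcal L}\langle\cos2\pi k\cdot u_x\rangle$. Clamping an atom is a limit of adding cosine terms, so the density decreases as $X$ grows. The second ratio is therefore also nondecreasing.

Now add the sites of $X$ in lexicographic order, as in the usual argument for strongly subadditive set functions. Each factor is at most the supremum of the ratio over finite sets that precede $x$. In a large box all but a vanishing fraction of the factors are close to this supremum, and the rest are bounded below by a positive constant. The supremum is thus $e^f$ in both cases, which proves (10).

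In the remaining four steps $z$ is large and
$$\ell=\ln z,\qquad \ell\le h\le\ell+2\ln\ell,\qquad \delta=\ell^{-3},\qquad \eta=C_1\,\frac{\ln\ell}{\ell}. \tag{11}$$
The constant $C_1$ will be chosen later. The positive constants $c$ and $C$ depend only on the lattice and the force law.

The second step finds the entropy lost by an atom that is in registry with its neighbors. As a function of $u_x$, $\cos p\theta_{xy}$ has the wave vectors $\pm p(y-x)$. For fixed $p$, at most two bonds at $x$ share a wave vector. Parseval's identity and the triangle inequality in $p$ then give, for *arbitrary* displacements of the other atoms,
$$\int E(x,X)^2\,du_x\le n(x,X)\le z. \tag{12}$$
This inequality is the origin of the factor $\ln z$.

Divide the lattice into congruent parallelepipeds, called blocks, whose edges are proportional to $r_0$. Two blocks are adjacent if they share at least a corner. We take the blocks large enough that bonds join only equal or adjacent blocks. Each has between $cz$ and $Cz$ sites. Call a finite set $A$ *locked* if for every $x\in A$ there is a block $Q$ with $|E(x,A\cap Q)|>\delta z$. This condition involves only the displacements in $A$. If these are independent and uniform, then
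$$\Pr(A\text{ is locked})\le\left(32\,\ell^{12}/z\right)^{|A|}. \tag{13}$$

To see this, order $A$ by independent uniform times $t_x\in[0,1]$. Call $x$ active if, for some block $Q$, the sum of $w_{xy}$ over the earlier sites of $A\cap Q$ exceeds $\delta^2z/2$ in modulus. Fix a locked configuration. Given $t_x\ge\delta$, the sum for the block that locks $x$ has a mean of modulus greater than $\delta^2z$ and a variance of at most $z/4$. By Chebyshev's inequality, $x$ is inactive with probability at most $\delta+1/(\delta^4z)\le2\delta$. For at least half of the orders, therefore, at least $(1-4\delta)|A|$ sites are active.

Now fix the order instead, and reveal the displacements one at a time. By (12), each site is active with conditional probability at most $4/(\delta^4z)$. The probability in (13) is thus at most $2\cdot2^{|A|}(4\ell^{12}/z)^{(1-4\delta)|A|}$. Since $z^{4\delta}\le2$, this proves (13).

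The third step shows that boundaries between ordered and disordered material are improbable. Let $Q^*$ be the union of a block $Q$ and its 26 neighbors. Cut every block into a fixed number of cells, each with at least $cz$ sites, so small that any two sites in equal or touching cells are bonded. Every site then has at least $cz$ bonds in its own block, and adjacent blocks share at least $cz^2$ bonds. Also,
$$n(X,Q^*\setminus X)\ge cz\,\min(|X|,|Q^*\setminus X|)\qquad\text{for }X\subset Q^*. \tag{14}$$
Indeed, either one of the two sets fills at most half of every cell, or each has the majority in one of two touching cells. In both cases (14) follows.

Let $\Lambda$ be a box of $M^3$ blocks with free boundary. We label a block $Q$ outside the outermost layer as follows:
$$\begin{aligned}&\textit{solid}\quad\text{if}\quad\sum_{\langle xy\rangle\text{ meeting }Q}(1-w_{xy})\le\eta z^2,\\ &\textit{fluid}\quad\text{if}\quad|E(Q,Q')|\le\eta^2z^2\ \text{ for every block }Q'\subset Q^*.\end{aligned} \tag{15}$$
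All other blocks, including those of the outermost layer, are *bad*. A solid block can neither be fluid nor be adjacent to a fluid block.

A *contour* is a connected component of the set of blocks of $\Lambda$ within distance 2 of a bad block. Fix an integer $d\ge1$, and take $M>d$. Let $W$ be the union of the contours of diameter at least $d$, and let $N_W$ be its number of blocks. The other contours are called small.

The hull of a small contour is its union with the finite components of its complement. Its rim is the set of blocks outside the hull and adjacent to it. In a graph whose cycle space is generated by triangles, such as our adjacency graph, the rim of a finite connected set is connected ([16], Lemma 2). A rim meets no contour, so all its blocks have one label. A path that enters a hull must leave through the same rim. Hence, in each component of $\Lambda\setminus W$, all blocks outside the hulls have one label. This includes the blocks adjacent to $W$, because a contour in $W$ is too large to lie in such a hull.

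Let $S$ and $U$ be the unions of the solid and the fluid components, respectively. No bond joins them, and they are determined by $W$ and the labels in $W$. A block of $W$ adjacent to $U$ is fluid. A block of $W$ adjacent to $S$ is at distance at least 2 from every bad block, so it and all its neighbors are solid. We claim that the Gibbs probability of any given $W$ obeys
$$P(W)\le\exp[-zN_W+o(M^3)], \tag{16}$$
where the error refers to $M\to\infty$ at fixed $z$ and is uniform in $W$.

Start with the set $X$ of all sites of $W$. As long as some $x\in X$ has $|E(x,X\cap Q)|\le\delta z$ for every block $Q$, remove the first such site. What remains is a locked set $A$, possibly empty. Put $Y=W\setminus A$. Assigning each lost bond to the end that was removed first, we find, for blocks of $W$,
$$|E(Q,Q')-E(A\cap Q,A\cap Q')|\le C\delta z^2. \tag{17}$$
In a solid block this gives $n(Q)-n(A\cap Q)\le2\eta z^2$, and hence $|Y\cap Q|\le C\eta z$.

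Let $Y_1$ be the part of $Y$ in blocks adjacent to $S$. Put $Y_0=Y\setminus Y_1$ and $S'=S\cup Y_1$. Then $|Y_1|\le C\eta zN_W$, and each $x\in Y_1$ has at most $C\eta z$ bonds to $Y$. When $x$ was removed it had $|E(x,X)|\le27\delta z$, with $A\subset X\subset A\cup Y$, so $|E(x,A)|\le C\eta z$. Together with the fluid condition in (15), this yields
$$n(Y_1)+n(Y_1,Y_0)+|E(Y_1,A)|+|E(U,W)|\le C\eta^2z^2N_W. \tag{18}$$
Since $\delta\ll\eta^2$, Eqs. (17) and (18) imply
$$E(\Lambda)\le E(U)+E(S')+E(S',A)+E(A)+C\eta^2z^2N_W. \tag{19}$$

The error here is of order $\eta^2$, whereas every bad block costs an energy of order $\eta$. Indeed, let $Q\subset W$ be bad and not in the outermost layer. Then $Q^*\subset A\cup Y_0$, and
$$n(A\cap Q^*,Y_0\cap Q^*)+\sum_{\langle xy\rangle\subset A\cap Q^*}(1-w_{xy})\ge c\eta z^2. \tag{20}$$
There are three cases. If $|A\cap Q^*|\le\eta z/2$, then $Q$ is fluid by (17), which is excluded. If $|Y_0\cap Q^*|\le\eta z/4$, the bonds with an end in $Y_0$ contribute at most $\eta z^2/2$ to the first sum in (15). Since $Q$ is not solid, the bonds within $A$ then contribute at least $\eta z^2/2$. In the remaining case (20) follows from (14).

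There are at least $N_W/125-6M^2$ such blocks, and a bond lies in at most 27 sets $Q^*$. Summing (20), and using $z|A|\ge2n(A)+n(A,S')+n(A,Y_0)$, we obtain
$$jE(A)\le h|A|-\tfrac j2\,n(A,S')-c\eta\ell zN_W+O(M^2). \tag{21}$$

We now fix $A$ and the labels in $W$, insert (19) and (21) in $e^{jE(\Lambda)}$, and drop every constraint except that $A$ be locked. The integral over $Y_0$ equals 1. The integral over $U$ is at most $e^{f|U|}$ by (10).

The integral over $S'$ has nonnegative Fourier coefficients as a function of the displacements in $A$, so it is largest when they vanish. It increases further if we restore the bonds from $S'$ to $Y_0$, with $Y_0$ clamped. Every bond leaving $S'$ ends in $A$ or $Y_0$. Therefore
$$e^{-jn(A,S')/2}\int e^{j[E(S')+E(S',A)]}\prod_{x\in S'}du_x\le Z_0(S')\,e^{jn(Y_1,Y_0)/2}\le e^{f|S'|+C\eta^2\ell zN_W}.$$

By (11) and (13), the integral of $e^{h|A|}$ over locked configurations of $A$ is at most $(32\ell^{14})^{|A|}$. There are at most $e^{CzN_W}$ choices of $A$ and of the labels. Since $f\ge0$ and $Z(\Lambda)=e^{f|\Lambda|+o(M^3)}$,
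$$\ln P(W)\le(-c\eta\ell+C\ln\ell)\,zN_W+o(M^3).$$
A sufficiently large choice of $C_1$ gives (16).

The fourth step deduces the forbidden gap. The set $W$ is a union of connected sets of at least $d$ blocks each, and $\Lambda$ contains at most $M^3C^k$ connected sets of $k$ blocks. Jensen's inequality and (16) give
$$\frac z2\langle N_W\rangle\le\ln\langle e^{zN_W/2}\rangle\le M^3\sum_{k\ge d}(Ce^{-z/2})^k+o(M^3). \tag{22}$$
As $M\to\infty$, the mean fraction of blocks in contours of diameter at least $d$ is thus at most $e^{-zd/4}$, for every $d$. A contour of diameter $k$ has a hull of at most $(k+1)^3$ blocks. The mean fraction of blocks in the hulls of small contours is then at most $\sum_{k\ge1}(k+1)^3e^{-zk/4}\le\eta$, whatever the value of $d$.

Tile $\Lambda$ by boxes $\Delta$ of $m^3$ blocks, and put $w_\Delta=2E(\Delta)/(z|\Delta|)$. If $\Delta$ does not meet $W$, its blocks outside the hulls have one label. By (15), $w_\Delta$ is then within $C(\eta+1/m+\phi_\Delta)$ of 0 or of 1, where $\phi_\Delta$ is the fraction of $\Delta$ covered by hulls. The mean fraction of boxes that meet $W$ is asymptotically at most $m^3e^{-zd/4}$. Letting $d\to\infty$, we find that the mean distance of $w_\Delta$ from $\{0,1\}$, averaged over the boxes, is asymptotically at most $C(\eta+1/m)$.

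Suppose now that $f$ is differentiable at $h$. Choose a sign $\sigma_\Delta=\pm1$ for each box, remove the bonds between boxes, and apply (10) at $h+\sigma_\Delta t$, with $t>0$ small. At fixed $z$ this gives
$$\ln\Big\langle\exp\Big[t\sum_\Delta\sigma_\Delta|\Delta|\,(w_\Delta-f')\Big]\Big\rangle\le|\Lambda|\,[o(t)+O(1/m)]+o(|\Lambda|).$$
Sum the exponentials over the $2^{(M/m)^3}$ choices of signs and apply Jensen's inequality. Letting $M\to\infty$, then $m\to\infty$, and then $t\to0$, we see that the average of $\langle|w_\Delta-f'|\rangle$ tends to zero. Consequently, wherever $f'$ exists in the interval (11),
$$f'(h)\le C\eta\qquad\text{or}\qquad f'(h)\ge1-C\eta. \tag{23}$$

The fifth step locates the transition. We show that, uniformly on the interval (11),
$$f(h)=\max\{0,\;h-\ln z'\}+o(1). \tag{24}$$
Write
$$F(u)=\frac1z\sum_r w(2\pi r\cdot u)=\sum_{k\ne0}F_k\,e^{2\pi ik\cdot u}.$$
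Then $0\le F_k\le1/z$ and $\sum F_k=1$, and $F_k=0$ for $|k|>Cr_0$. By cubic symmetry,
$$1-a|u|^2\le F(u)\le1-a|u|^2+Cr_0^4|u|^4,\qquad a=\tfrac23\pi^2s\,\overline{|r|^2}.$$
Since $\overline{|r|^2}\sim3r_0^2/5$, $z\sim4\pi r_0^3/(3v)$ and $h\sim\ell$, the definition of $z'$ in (6) amounts to
$$v\left(\frac{\pi}{2ha}\right)^{3/2}=\frac{1+o(1)}{z'}. \tag{25}$$

For a probability density $\nu$ on the torus, let $D(\nu)=\int\nu\ln\nu$ and $q(\nu)=\sum F_k|\hat\nu(k)|^2$. A product trial state gives $f\ge hq-D$. The uniform density gives $f\ge0$. A Gaussian of variance $1/(4ha)$ per component, with its negligible tails cut off, has $hq\ge h-3/2-o(1)$ and $D=\ln z'-3/2+o(1)$. This proves the lower bound in (24).

For the upper bound we use correlation rounding, that is, conditioning on a sparse random set of sites (see [17]). Select each site of $\Lambda$ with probability $t$. Let $\nu_x$ be the Gibbs density of $u_x$ given the displacements of the other selected sites, and let $D_x(t)$ be the mean of $D(\nu_x)$. Every conditional density is at most $e^{4h}$, so $0\le D_x\le4h$. By the chain rule in a random order, the relative entropy of the Gibbs state with respect to the uniform measure is $\sum_x\int_0^1D_x(t)\,dt$.

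Differentiation in $t$ gives $D_x'=\sum_{y\ne x}I_{xy}\ge0$. Here $I_{xy}$ is the mutual information of $u_x$ and $u_y$ given the selected sites other than $x$ and $y$. With $\tau=z^{-1/3}$, there is therefore a $t\le\tau$ for which $\sum_{x\ne y}I_{xy}\le4h|\Lambda|/\tau$. For this $t$ the relative entropy is at least $\sum_xD_x(t)-4h\tau|\Lambda|$.

By Pinsker's inequality, treating $u_x$ and $u_y$ as conditionally independent changes $\langle w_{xy}\rangle$ by at most $(2I_{xy})^{1/2}$. Each harmonic of $w_{xy}$ then becomes a product of two conditional Fourier coefficients, which is at most half the sum of their squared moduli. The mean of each square can only increase if the other end of the bond is included in the conditioning when it is selected. Summing over bonds with the Cauchy–Schwarz inequality, and subtracting the relative entropy, we get
$$f\le\sup_\nu\,[hq(\nu)-D(\nu)]+4h\tau+2h\left(\frac{2h}{\tau z}\right)^{1/2}. \tag{26}$$
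The last two terms are $o(1)$.

To estimate the supremum, we may assume $q>0$. Let $\varphi=F*\nu$. Then
$$\int\varphi=0,\qquad\int\varphi\,\nu=q,\qquad|\varphi|\le\sqrt q,\qquad\int\varphi^2\le q/z.$$
We use the inequality $D\ge\int\psi\nu-\ln\int e^\psi$, first with $\psi=\ell'\varphi/\sqrt q$, where $\ell'=\ell-\ln\ell$. Since $e^{\ell'\xi}\le1+\ell'\xi+e^{\ell'}\xi^2$ for $|\xi|\le1$, it gives $D\ge\ell'\sqrt q-1/\ell$. Hence either $hq-D\le1/\ell$, or $\sqrt q>\ell'/h=1-o(1)$.

In the latter case, translate $\nu$ so that $\varphi$ is largest at $u=0$. Then $q\le\varphi(0)\le\sqrt q$, and the choice $\psi=2h\varphi$ gives
$$hq-D\le h+\ln\int e^{-2h[\varphi(0)-\varphi(u)]}\,du. \tag{27}$$
Moreover $\sum F_k|\hat\nu(k)-1|^2=q-2\varphi(0)+1\le1-q$. Thus, uniformly in $u$, the difference $\varphi-F$ is $o(1)$ and its second derivatives are $o(r_0^2)$.

Fix a small $\varepsilon>0$. For $|u|\le\varepsilon/r_0$ we have $\varphi(0)-\varphi(u)\ge(1-C\varepsilon)a|u|^2$. By (25), this ball contributes at most $(1+C\varepsilon)/z'$ to the integral in (27).

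Elsewhere on the torus, the scalar product of $u$ with some vector of a fixed basis of $\mathcal L$ is at least $c\varepsilon/r_0$ away from the integers. A fixed fraction of the bond vectors lie in rows of at least $cr_0$ points parallel to that vector. Summing the geometric series along these rows, and using $\omega_1>0$, gives $F(u)\le1-c\varepsilon^2$. The set where $\varphi>1/4$ has measure at most $16/z$. The exterior of the ball therefore contributes at most $16z^{-1-c\varepsilon^2}+z^{-3/2+o(1)}=o(1/z')$. Since $\varepsilon$ is arbitrary, (24) follows.

The point $h=\ln z'$ lies inside the interval (11), at a distance from both ends that grows with $z$. By (24) and convexity, the slope of $f$ is $o(1)$ at any fixed distance below this point, and $1-o(1)$ at any fixed distance above it. By (23), it passes between these values in a single jump, with
$$h_m=\ln z'+o(1),\qquad 1-C\eta\le\Delta f'\le1. \tag{28}$$
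Substitution in (9) completes the proof of (5)–(7).

We turn finally to the fcc lattice with $z=12$ and $w=\cos\theta$, for which $B_0=15/(16\pi^2)$. Take a periodic cube of $N$ atoms, so that all $6N$ bonds have the same mean $\bar w=\langle\cos\theta\rangle$. Deleting all bonds but one and applying Ginibre's inequality gives $\bar w\ge I_1(j)/I_0(j)$. This ratio of modified Bessel functions is at least $j/(1+\sqrt{1+j^2})$ [18].

An upper bound comes from integration by parts, as in the Ward identities of [19]. Write $\theta=\Gamma u$, let $\Gamma^+$ be the pseudoinverse of $\Gamma$, and let $\Pi=\Gamma\Gamma^+$ be the orthogonal projector onto its range. If $\Gamma u=0$, then $r\cdot u$ is constant along every row parallel to a bond vector $r$, so $\operatorname{tr}\Pi=3N-O(N^{2/3})$. Let $\sigma$ be the vector with components $\sin\theta_{xy}$. Integrating the divergence of the periodic vector field $e^{-H/k_BT}\,\Gamma^+\sigma$ gives
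$$\bar w\operatorname{tr}\Pi=j\langle\sigma\cdot\Pi\sigma\rangle\le j\langle|\sigma|^2\rangle\le6Nj\,(1-\bar w^2).$$
In the thermodynamic limit the two bounds read
$$\frac j2\le\frac{\bar w}{1-\bar w^2}\le2j. \tag{29}$$

Both one-sided derivatives of $f$ obey (29). Call them $\xi\le\xi_+$. Then $\xi_+/(1-\xi_+^2)\le4\xi/(1-\xi^2)$, and a jump $\xi_+-\xi\ge g$ requires
$$3\xi^3+7g\xi^2-(3-4g^2)\,\xi+g\le0.$$
For $g=0.391$ the left side is convex on $\xi\ge0$ and has the positive minimum $0.0016$, at $\xi\approx0.294$. Any latent heat of this crystal therefore satisfies
$$B<0.391\times\frac{15}{16\pi^2}<0.0372. \tag{30}$$

This bound has no adjustable parameter, and lies about 10% above Bragg's value in (1). Within the model it excludes nearly all of the upper half of the range $0.0369\pm0.0093$ of [2]. It is only an upper bound, however, and it refers to the zero-temperature Voigt modulus. We have not proved that the latent heat is nonzero at $z=12$, since the proof of (28) needs much larger $z$. Nor have we proved that positional order is of long range up to $T_m$. The two phases are distinguished here by their bonds, whose mean $w$ is $1-O(\eta)$ below $T_m$ and $O(\eta)$ above it.

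In summary, for large $z$ the crystal (3) melts by a first-order transition, and the relations among $B$, $L$ and $L'$ proposed in [2] hold in a form that needs no fitted dislocation density. The Bragg and modified Leibfried numbers coincide asymptotically, and the Leibfried number is smaller by the factor $\ln z'$. The coefficient of $\ln z'$ in $B/L$, which is $b^2\rho/\lambda\approx1/2$ in (2), equals 1 in this limit, and $z'$ is given by (6). The Bragg number is independent of the bond strength and the lattice constant, but $B_0$ falls as $z^{-4/3}$, so it is a common constant only for crystals whose forces have similar range and shape. The logarithm of the coordination number follows from the orthogonality relation (12), without any counting of random walks.
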